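\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\hs}{\hat\sigma}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

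\begin{document}
\title[Optimal relaxation rate for the stochastic GP equation]
{Optimal rate of convergence to equilibrium for the Gross-Pitaevskii equation at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract}. We study the one-dimensional stochastic Gross-Pitaevskii equation in a harmonic trap, with dissipation $\gamma$ and chemical potential $\eta$. De Bouard, Debussche and Fukuizumi proved that it relaxes exponentially in $L^2$ of the Gibbs measure. We show that the density of the solution converges uniformly, and uniformly in the initial data, and that the exact rate is equivalent to $\frac34(\gamma+\gamma^{-1})\eta^{-3/2}$ as $\eta\to\infty$. On the corresponding time scale the transition semigroup approaches, in operator norm, that of a Brownian motion of the condensate phase. This gives the limit profile of the distance to equilibrium from the worst initial data. We also find the sharp asymptotics of the Poincar\'e and logarithmic Sobolev constants of the Gibbs measure.}

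\section{Introduction}

A Bose-Einstein condensate in contact with a thermal cloud is often modeled by the stochastic Gross-Pitaevskii equation (see e.g. \cite{ds}). In one space dimension, for a harmonic trap and repulsive interactions, it reads
\begin{equation}\label{eq:CGL}
dX=(i+\gamma)(HX+\eta X-|X|^2X)\,dt+\sqrt{2\gamma}\,dW,\qquad H=\p_x^2-x^2 .
\end{equation}
Here $\gamma>0$ measures the coupling to the cloud, $\eta\ge0$ is the chemical potential and $dW$ is a complex space-time white noise. The equilibrium is a Gibbs measure $\rho$, of the type constructed in \cite{btt}. For large $\eta$, which is the Thomas-Fermi regime, a condensate with density $(\eta-x^2)_+$ forms, and $\rho$ is far from log-concave.

De Bouard, Debussche and Fukuizumi \cite{bdf} proved that \eqref{eq:CGL} is globally well posed and that its transition semigroup converges exponentially in $L^2(\rho)$. For $\eta=0$ they obtain the rate $\gamma$. For $\eta>0$ they use a bounded perturbation of a convex Hamiltonian \cite[Section 8]{bdf}, which gives a rate of order $\gamma\exp(-\sqrt2\,\eta^{5/2})$. They also remark that a coupling would give convergence for each initial datum, at a rate which is very small and hard to make explicit. Later work on the trapped equation has mostly addressed dimensions two and three and rougher noises \cite{bdf2,dft,mm}. For a focusing model on the circle, see \cite{cfl}. We do not know of a better lower bound for the rate in \eqref{eq:CGL}.

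In this paper we prove that the rate is at least $c\gamma(1+\eta)^{-3/2}$ for all values of the parameters, uniformly in the initial data, and that as $\eta\to\infty$ it is equivalent to
$$\frac{\gamma+\gamma^{-1}}{N},\qquad N=\int_\R(\eta-x^2)_+\,dx=\frac43\,\eta^{3/2}.$$
This is the diffusion constant of the phase of a condensate of $N$ atoms. The term $\gamma^{-1}$ is due to the Hamiltonian part of the equation, which turns fluctuations of the number of atoms into fluctuations of the phase. It cannot be seen by comparison with the purely dissipative equation.

The mechanism is familiar in physics, for lasers \cite{he} and for condensates \cite{gr}. It is described by the isochronal phase; see \cite{tcdn} for a single oscillator and \cite{am} for stochastic PDEs near an invariant manifold. The main difficulty is to show that no slower process exists anywhere in the phase space. This depends on the geometry. For a chain of rotators at low temperature, the relaxation time is exponentially large with periodic boundary conditions and polynomial with free ends \cite{cs,cos}. In finite dimension there are general low temperature results based on the critical points of the energy \cite{ms,ghs}. They do not apply here, since the condensate contains a number of healing lengths of order $\eta$, and the trap does not keep the field away from zero.

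Our proof regards $\rho$ as the law of a diffusion in the space variable. Relative entropies are expressed through F\"ollmer's drift \cite{fo}, in the spirit of the martingale proof of the logarithmic Sobolev inequality \cite{chl}. The angular part of the drift is estimated by the conservation of the current. The radial part is estimated by a stochastic version of the multiplier of Brezis and Oswald \cite{bo}. Zeros of the field are controlled by the instability of dark solitons, which plays the role of the escape from saddle points in \cite{ms}.

\section{Preliminaries and main results}

We identify $\C$ with $\R^2$, write $z\cdot z'=\mathrm{Re}(z\bar z')$, and view $L^2(\R,\C)$ as a real Hilbert space with inner product $(\cdot,\cdot)$. The process $W$ is a cylindrical Wiener process on this space. Fix $p\in[3,\infty)$. We use the following result \cite[Proposition 1 and Theorem 2]{bdf}: for all $\gamma>0$, $\eta\ge0$ and $X_0\in L^p(\R)$, equation \eqref{eq:CGL} has a unique solution with $X(0)=X_0$ and paths in $C([0,\infty),L^p(\R))$. The solution is built locally by a pathwise contraction, so it depends continuously on $X_0$. Its transition semigroup $P_t$ is thus Feller.

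Put $a(x)=\eta-x^2$. The Gibbs measure is formally $e^{-S(u)}du$, where
$$S(u)=\int_\R\Big(\frac12|\p_xu|^2+U(x,u)\Big)dx,\qquad U(x,z)=\frac12a_-|z|^2+\frac14(|z|^2-a_+)^2 .$$
Note that $\nabla U=(|z|^2-a)z$, where $\nabla$ is the gradient in $z$. For $M\ge0$, let $\mu_M$ be the centered Gaussian measure with covariance $(-\p_x^2+M+(a+M)_-)^{-1}$. Then
\begin{equation}\label{gibbs}
\rho(du)=\Gamma_M^{-1}\exp\Big\{-\frac14\int_\R\big(|u|^2-(a+M)_+\big)^2dx\Big\}\mu_M(du).
\end{equation}
The inverse covariances of the $\mu_M$ and of the Gaussian measure used in \cite{bdf} differ by compactly supported potentials and by an operator of finite rank. These measures therefore have explicit mutual densities, and for every $M$ formula \eqref{gibbs} gives the measure of \cite{bdf}. It is carried by continuous functions and has full support in $L^p(\R)$. The norms $|u|_{L^q}$, $2<q<\infty$, have moments of all orders.

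We write $\|\cdot\|_q$ for the norm of $L^q(\rho)$ and $\|\cdot\|_{q\to q'}$ for operator norms. The measure $\rho$ is invariant under $u\mapsto e^{i\theta}u$. A function with the same invariance is called \emph{gauge invariant}. Set
$$R=\sqrt\eta,\qquad Q=\sqrt{a_+},\qquad N=|Q|_{L^2}^2=\frac43\eta^{3/2},\qquad T=\frac{N}{\gamma+\gamma^{-1}} .$$
For $\eta>0$, the \emph{phase of the condensate} $\Theta(u)$ is the argument of $\ell(u)=N^{-1}\int Qu\,dx$. It is uniformly distributed under $\rho$, so the functions $e^{ik\Theta}$, $k\in\mathbb Z$, are orthonormal. Let $\Pi_k$ be the orthogonal projection on $e^{ik\Theta}$. For every $\eta\ge0$ we put $\Pi_0\phi=\int\phi\,d\rho$. The exact rate of convergence and the distance to equilibrium are
$$\lambda(\gamma,\eta)=-\lim_{t\to\infty}\frac1t\log\|P_t-\Pi_0\|_{2\to2},\qquad
d(t)=\sup_{X_0\in L^p}\ \sup_{A}\,|P_t\un_A(X_0)-\rho(A)| .$$

The first result holds for all values of the parameters.

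\begin{thm}\label{t1}
Let $\gamma>0$ and $\eta\ge0$. For every $X_0\in L^p(\R)$ and $t>0$, the law of $X(t)$ has a bounded density $\mathsf p_t(X_0,\cdot)$ with respect to $\rho$. There are absolute constants $c,C>0$ such that
\begin{equation}\label{unif}
\sup_{X_0\in L^p}\|\mathsf p_t(X_0,\cdot)-1\|_\infty\le C\exp\Big\{-\frac{c\,\gamma t}{(1+\eta)^{3/2}}\Big\}\qquad\text{if }\ \gamma t\ge(1+\eta)^{3/2}.
\end{equation}
The left hand side and $d(t)$ both have exponential decay rate exactly $\lambda(\gamma,\eta)$.
\end{thm}

The main result identifies this rate and the whole relaxation profile.

\begin{thm}\label{t2}
Let $\gamma_0>0$. The following holds as $\eta\to\infty$, uniformly in $\gamma\ge\gamma_0$.
\begin{itemize}
\item[(i)] We have
$$\lambda(\gamma,\eta)=\Big(\frac34+o(1)\Big)\Big(\gamma+\frac1\gamma\Big)\eta^{-3/2}.$$
For $\eps\in(0,1)$, $\eta\ge\eta_0(\eps,\gamma_0)$ and $t\ge T$, the left hand side of \eqref{unif} is at most $C(\gamma_0)e^{-(1-\eps)t/T}$.
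\item[(ii)] For every $s>0$, $\ \big\|P_{sT}-\sum_{k\in\mathbb Z}e^{-k^2s}\,\Pi_k\big\|_{2\to2}\to0$.
\item[(iii)] For every $s>0$,
$$d(sT)\to d_\circ(s):=\frac1{2\pi}\int_0^{2\pi}\Big|\sum_{k\ge1}e^{-k^2s}\cos k\theta\Big|\,d\theta .$$
\end{itemize}
\end{thm}

Let $\cC$ be the set of functions $f((u,\varphi_1),\dots,(u,\varphi_n))$ with $f\in C_b^\infty(\R^n)$ and $\varphi_k\in C_0^\infty(\R,\C)$. We denote by $D$ the gradient in $L^2(\R,\C)$ and by $\cE$ the closure of the form $\cE(f)=\int|Df|_{L^2}^2d\rho$, $f\in\cC$. Put $\Ent F=\int F\log(F/\Pi_0F)\,d\rho$. Let $C_P$ and $C_{LS}$ be the best constants in
$$\Var f\le C_P\,\cE(f),\qquad \Ent f^2\le C_{LS}\,\cE(f),$$
and let $C_P^{\rm inv}$, $C_{LS}^{\rm inv}$ be the best constants for gauge invariant $f$.

\begin{thm}\label{t3}
As $\eta\to\infty$, we have $C_P\sim\frac43\eta^{3/2}$ and $C_{LS}\sim\frac83\eta^{3/2}$. Moreover, for large $\eta$,
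$$c\,\eta\le 2C_P^{\rm inv}\le C_{LS}^{\rm inv}\le C\eta .$$
\end{thm}

\begin{rem}
By Lemma \ref{l:form} below, the largest $\omega$ such that $\|P_t-\Pi_0\|_{2\to2}\le e^{-\omega t}$ for all $t\ge0$ is $\gamma/C_P\sim\frac34\gamma\eta^{-3/2}$. The true rate is larger by the factor $1+\gamma^{-2}$. Theorem 3 in the arXiv version of \cite{bdf} is stated with $\omega=\gamma$ for every $\eta\ge0$. This cannot hold for large $\eta$, and the statement has to be read with the $\eta$-dependent rate that its proof provides.
\end{rem}

\begin{rem}
Gauge invariant observables relax at a rate at least $\gamma/C_P^{\rm inv}\ge c\gamma/\eta$. We do not determine the sharp constant on this second time scale. Nor do we determine the exact rate when $\gamma\to0$ together with $\eta\to\infty$; in that regime only Theorem \ref{t1} applies.
\end{rem}

The plan is the following. Section 3 relates $P_t$ to a Dirichlet form and proves that it maps $L^1(\rho)$ to $L^\infty(\rho)$. Section 4 introduces the diffusion in space, and Section 5 estimates the regions where the field is very small or very large. The bound $C^{\rm inv}_{LS}\le C\eta$, which is the central step, is proved in Section 6. Section 7 deals with the phase, and the three theorems are proved in Section 8. The Appendix contains the estimates on the drift of the diffusion.

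\section{Dirichlet form and regularization by the flow}

For $h\in\mathcal S(\R,\C)$, put $\p_hS(u)=\int(-h''\cdot u+h\cdot\nabla U)\,dx$. The Cameron-Martin formula gives
\begin{equation}\label{ibp}
\int\p_hf\,d\rho=\int f\,\p_hS\,d\rho ,
\end{equation}
so $\cE$ is indeed closable. On its domain define
$$\cE_\gamma(f,g)=\int\big(Df,(\gamma+i)Dg\big)\,d\rho .$$
The symmetric part of this form is $\gamma\cE$, and the antisymmetric part is bounded by $\cE(f)^{1/2}\cE(g)^{1/2}$. The latter vanishes when $f$ and $g$ are Lipschitz functions of the same real function. Hence $\cE_\gamma$ is a sectorial Dirichlet form \cite[Chapter I]{mr}. Its semigroup and the adjoint semigroup are Markov and preserve $\rho$.

\begin{lem}\label{l:form}
The semigroup of $\cE_\gamma$ is $P_t$.
\end{lem}

\begin{proof}
Let $f$ be a $C_b^\infty$ function of finitely many Hermite coefficients. By \eqref{ibp}, $f$ is in the domain of the generator $\mathcal L$ of $\cE_\gamma$, and
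$$\mathcal Lf=\gamma\Tr D^2f+\big((i+\gamma)(Hu+\eta u-|u|^2u),Df\big).$$
The stationary Markov process $X$ with generator $\mathcal L$ thus solves the martingale problem for \eqref{eq:CGL}. Its Hermite coefficients have continuous versions, and by L\'evy's theorem they satisfy \eqref{eq:CGL} for some cylindrical Wiener process. By stationarity, $\eta X-|X|^2X\in L^2_{loc}(\R^+,L^p)$ a.s. By variation of constants and the continuity of the stochastic convolution \cite[Lemma 2.1]{bdf}, $X$ has a version which is a mild solution with paths in $C(\R^+,L^p)$. We conclude by uniqueness.
\end{proof}

The next lemma is the argument of Gross \cite{gro} and Davies and Simon \cite{dsi}. For $L^p$-$L^q$ estimates in dissipative stochastic systems, see \cite{abf}.

\begin{lem}\label{l:gross}
Suppose that $\Ent f^2\le c_1(q)\cE(f)+c_2(q)\|f\|_2^2$ for all $q\ge2$, where $c_1,c_2$ are positive and piecewise continuous. If $4\gamma t\ge\int_2^\infty c_1(q)(q-1)^{-1}dq$, then
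$$\|P_t\|_{2\to\infty},\ \|P_t\|_{1\to2}\le\exp\int_2^\infty c_2(q)\,q^{-2}dq .$$
\end{lem}

\begin{proof}
Let $f_t=P_tf$, with $f$ bounded above and below by positive constants. The antisymmetric part does not contribute to $\cE_\gamma(f_t,f_t^{q-1})$. So, for $q=q(t)$,
$$\frac d{dt}\log\|f_t\|_q=\frac{q'\Ent f_t^q-4\gamma(q-1)\cE(f_t^{q/2})}{q^2\|f_t\|_q^q}.$$
Take $q(0)=2$ and $q'=4\gamma(q-1)/c_1(q)$, and integrate. The same argument applies to $P_t^*$.
\end{proof}

\begin{lem}\label{l:crude}
We have $C_{LS}\le2\exp\{(1+\eta)^{5/2}\}$, and for all $M\ge1+\eta$,
\begin{equation}\label{super}
\Ent f^2\le\frac4M\,\cE(f)+20M^{5/2}\|f\|_2^2 .
\end{equation}
\end{lem}

\begin{proof}
We split the potential into a convex part and a bounded part, as in \cite[Section 8]{bdf}. Let $V(u)=\frac14\int((a+M)_+-|u|^2)_+^2dx$. Then $0\le V\le(\eta+M)^{5/2}$ and $|DV|^2_{L^2}\le(\eta+M)^{7/2}$. By \eqref{gibbs}, $\rho=\Gamma^{-1}e^{-V}\rho'$, where $\Gamma\le1$ and the probability measure $\rho'$ has a log-concave density with respect to $\mu_M$. By the Bakry-\'Emery criterion and finite dimensional approximation, $\rho'$ has logarithmic Sobolev constant at most $2/M$. The first claim follows from the Holley-Stroock lemma with $M=1$. Both tools are in \cite[Chapter 5]{bgl}.

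If $\|f\|_2=1$, the inequality for $\rho'$ applied to $\Gamma^{-1/2}e^{-V/2}f$ gives
$$\Ent f^2\le\frac2M\int\Big|Df-\frac12fDV\Big|_{L^2}^2d\rho+\sup V ,$$
and \eqref{super} follows.
\end{proof}

We use Lemma \ref{l:gross} and \eqref{super} with $M=C(1+\eta+(\gamma t)^{-1})q^{1/5}$, and obtain
\begin{equation}\label{ultra}
\|P_t\|_{2\to\infty},\ \|P_t\|_{1\to2}\le\exp\big\{C(1+\eta+(\gamma t)^{-1})^{5/2}\big\},\qquad t>0 .
\end{equation}

\section{The Gibbs measure as a diffusion in space}

In Sections 4 to 7, $\eta$ is large. Constants do not depend on $\eta$, nor on the density $F$ introduced below. The natural size of the field near $x$, and the inverse of the healing length, is
$$\ka(x)=\big(a_+(x)+R^{2/3}\big)^{1/2}.$$
We have $R^{1/3}\le\ka\le2R$ and $|\ka'|\le R/\ka\le\ka^2$. For $y\ge x\ge-7$ we have $a_+(y)\le\ka(x)^2$ and $\ka(y)\le2\ka(x)$. If $|y-x|\le L/\ka(x)$, then $\ka(y)/\ka(x)$ lies between two positive constants depending on $L$. Finally,
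$$\eps_\eta:=\int_{-6}^{R+1}\ka^{-2}dx\to0\qquad(\eta\to\infty).$$

Let $\cF_x$ be the $\sigma$-field generated by $u(y)$, $y\le x$. Let $w_0$ be a positive solution of $w_0''=a_-w_0$ which decays at $+\infty$. Set $\psi_0(x,z)=w_0^{-1}\exp(w_0'|z|^2/2w_0)$ and
\begin{equation}\label{psi}
\psi(x,z)=\psi_0(x,z)\,\E_{\mu_0}\Big[\exp\Big\{-\frac14\int_x^\infty(|u|^2-a_+)^2dy\Big\}\,\Big|\,u(x)=z\Big].
\end{equation}
By the Feynman-Kac formula, $\psi$ is a smooth positive solution of $\p_x\psi+\frac12\Delta\psi=U\psi$, radial in $z$. Under $\rho$, the field is a Markov diffusion in $x$ with unit noise and drift
$$b(x,z)=\nabla\log\psi(x,z)=m(x,|z|)\,z .$$
The density of $u(x)$ is proportional to $\psi(x,z)\psi(-x,z)$. We write $\E_{x,z}$ for the expectation for this diffusion started from $z$ at $x$, and put $\beta(x,r)=r\,m(x,r)$.

\begin{lem}\label{l:b}
Let $r=|z|$.
\begin{itemize}
\item[(i)] The function $m(x,\cdot)$ is nonincreasing, so that $\nabla b\le m$ as a symmetric matrix. If $x\ge R$, then $m\le-1$.
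\item[(ii)] For all $x$, $\ \sqrt2\,\beta(x,r)\le\sup_{y\ge x}a_+(y)-r^2$.
\item[(iii)] Let $L\ge1$. If $-7\le x\le R+LR^{-1/3}$, then
$$-C_L(\ka+r)\le\nabla b\le C_L\min(\ka^4,\ka^2/r).$$
\end{itemize}
\end{lem}

This lemma is proved in the Appendix. By (ii) and the formula for the density, $\E_\rho|u(x)|^4\le CR^4$ for all $x$. In the range of (iii) we have $|b|\le C(\ka^2+r^2)$. For a fixed $\delta>0$ we also have
\begin{equation}\label{lip}
|\nabla b(x,z)|\le C|z|,\quad|b(x,z)-b(x,z')|\le C(|z|+|z'|)|z-z'|\qquad\text{if }|z|\ge\delta\ka/2 .
\end{equation}
For the last bound, use the mean value theorem when $|z-z'|\le|z|/2$, and the bound on $|b|$ otherwise.

Now let $F=f((u,\varphi_1),\dots,(u,\varphi_n))\in\cC$ with $\inf f>0$ and $\int Fd\rho=1$. Let $\nu=F\rho$. From now on $\E$ is the expectation under $\nu$, and
$$\sigma=D\log F,\qquad\hs(x)=\E[\sigma(x)|\cF_x],\qquad\cH=\Ent F,\qquad\cI=\E|\sigma|_{L^2}^2=4\,\cE(\sqrt F).$$
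For $l\in\R^n$ put $\Psi(x,l,z)=\psi(x,z)\,\E_{x,z}f\big((l_k+\int_x^\infty u\cdot\varphi_k)_k\big)$. It solves
\begin{equation}\label{kolm}
\p_x\Psi+\sum_k(z\cdot\varphi_k)\,\p_{l_k}\Psi+\frac12\Delta\Psi=U\Psi .
\end{equation}
Let $\xi>0$ and $h(y)=(1-(y-x)/\xi)_+$ for $y\ge x$. For any bounded functional $G$, the Cameron-Martin formula gives
\begin{gather}
\psi(x,z+\zeta)\,\E_{x,z+\zeta}G(u)=\psi(x,z)\,\E_{x,z}\big[G(u+\zeta h)e^{-\Sigma(\zeta)}\big],\label{tent}\\
\Sigma(\zeta)=\frac{|\zeta|^2}{2\xi}-\zeta\cdot\frac{u(x+\xi)-u(x)}\xi+\int_x^{x+\xi}\big(U(y,u+\zeta h)-U(y,u)\big)dy.\nonumber
\end{gather}
Hence $\Psi$ is smooth in $(l,z)$, and then in $x$ by \eqref{kolm}. The $z$-derivatives of $\log\Psi$ grow polynomially in $z$, locally uniformly in $x$. For this reason the stochastic integrals that appear below are true martingales.

Let $v=\nabla\log\Psi$ and $Z=\nabla^2\log\Psi$, evaluated at $z=u(x)$ and $l_k=\int_{-\infty}^xu\cdot\varphi_k$. Put
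$$r=|u(x)|,\qquad\alpha=v-b,\qquad Y=Z-\nabla b,\qquad j=iu\cdot v=iu\cdot\alpha .$$
The process $\alpha$ is F\"ollmer's drift and $j$ is the current. Both vanish for large $x$. Since $\E_\rho[F|\cF_x]=\Psi/\psi$, Girsanov's theorem gives a planar Brownian motion $B$ under $\nu$ with $du=v\,dx+dB$. We apply It\^o's formula and \eqref{kolm}, the latter also with $f=1$, and find
\begin{align}
dv&=(\nabla U-\hs)\,dx+Z\,dB,\label{dv}\\
d\alpha&=-(\nabla b\,\alpha+\hs)\,dx+Y\,dB,\label{da}\\
dj&=-iu\cdot\hs\,dx+d(\text{martingale}).\label{dj}
\end{align}
In \eqref{dj} we used the symmetry of $Z$.

By Girsanov's theorem, $\frac12\E\int_x^\infty|\alpha|^2$ is the conditional relative entropy of $\nu$ with respect to $\rho$ given $\cF_x$. In particular it is at most $\cH$. Let $\check\alpha$ be the analogue of $\alpha$ for the reflected field $u(-\cdot)$. Then for $x\ge0$,
\begin{equation}\label{chain}
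\cH\le\Ent\big(\E_\rho\big[F\,\big|\,u|_{[-x,x]}\big]\big)+\frac12\E\int_x^\infty(|\alpha|^2+|\check\alpha|^2)\,dy .
\end{equation}
To see this, apply the chain rule for the entropy to the middle, left and right parts of the field, in this order. By convexity and the Markov property of $\rho$, the conditional entropy of the left part can only increase if we also condition on the right part.

For $x\ge R$, Lemma \ref{l:b} (i) and \eqref{da} show that the drift of $|\alpha|^2$ is at least $|\alpha|^2-|\hs|^2$. Therefore
\begin{equation}\label{ext}
\E|\alpha(R)|^2+\E\int_R^\infty|\alpha|^2dx\le\cI .
\end{equation}

We call a quantity depending on $\eta$ and $F$ \emph{admissible} if for every $\eps>0$ there is $C_\eps$ such that it is at most
$$\eps(1+\cH)+C_\eps\,\eta\,\cI$$
for all $\eta\ge C_\eps$ and all $F$. The aim of the next two sections is to show that $\cH$ is itself admissible when $F$ is restricted to gauge invariant densities.

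\section{Zeros and large values of the field}

We begin with an a priori bound.

\begin{lem}\label{l:apriori}
We have $\displaystyle\E\int_{-5}^{R+1}r^2(r-5\ka)_+^2dx+\E\big(r(R)-5\ka(R)\big)_+^3\le C(\cH+\eps_\eta)$.
\end{lem}

\begin{proof}
Let $t=(r-5\ka)_+$. When $t>0$, Lemma \ref{l:b} (ii) gives $\beta+\frac1{2r}-5\ka'\le-r^2/3$. The drift of $t^3$ is thus at most
$$-t^2r^2+3t^2|\alpha|+3t\le-\frac12t^2r^2+9|\alpha|^2+\ka^{-2}.$$
Let $\omega=\min(1,(x+6)^6)$ for $x\ge-6$. Then
$$\omega't^3\le6(\omega t^2r^2)^{5/6}\ka^{-1/3}\le\frac14\omega t^2r^2+C\ka^{-2}.$$
Integrate $d(\omega t^3)$ from $-6$ to $R$, and from $-6$ to $R+1$.
\end{proof}

Put $\se=|v|^2+r^4$. Since $\se\le C(|\alpha|^2+\ka^4+r^2(r-5\ka)_+^2)$, there is a constant $A_0\ge1$ such that
\begin{equation}\label{e0}
\E\int_{-5}^R\se\,\un_{\se\ge A_0\ka^4}\,dx\le C(1+\cH).
\end{equation}
Moreover $\E\,r(R)^2\le C(R^{2/3}+\cH)$. By \eqref{ext} and $(\ka+r)|\alpha|\le\eta^{-1}(\ka+r)^2+\eta|\alpha|^2$,
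\begin{equation}\label{bdry}
\E\big[(\ka+r)|\alpha|\big](R)\quad\text{is admissible.}
\end{equation}

Zeros of the field are controlled by the following deterministic fact. For $\tau\in[0,1]$ let $a_\tau(y)=1-\tau^2-2\tau^3y$. The value $\tau=0$ corresponds to the bulk of the condensate and $\tau=1$ to its edge. For a function $\hat a$, put
$$s_{\hat a}(w)=\int\Big(\frac12|w'|^2-\frac12\hat a|w|^2+\frac14|w|^4\Big)dy .$$
For $h\in C_0^\infty$, the variations $\p_hs_{\hat a}(w)$ and $\p_h^2s_{\hat a}(w)$ are defined for continuous $w$. They are continuous functions of $(\hat a,w)$ for the uniform norm on the support of $h$.

\begin{lem}\label{l:saddle}
There are $L\ge1$ and $\delta\in(0,1)$ with the following property. If $\tau\in[0,1]$, $w\in C([-L,L],\C)$ and $|w(0)|\le\delta$, then there is $h\in C_0^\infty((-L,L),\C)$ such that $\p_hs_{a_\tau}(w)\ne0$ or $\p_h^2s_{a_\tau}(w)<0$.
\end{lem}

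\begin{proof}
Otherwise there are $\tau_n$ and solutions $w_n$ of $w''=(|w|^2-a_{\tau_n})w$ on $(-n,n)$, with $w_n(0)\to0$ and nonnegative second variation. Since $(|w_n|^2)''\ge2(|w_n|^2-a_{\tau_n})|w_n|^2$, the Keller-Osserman bound \cite{ke} gives
$$|w_n(y)|^2\le C\Big(1+\sup_{[y-1,y+1]}(a_{\tau_n})_+\Big),\qquad|y|<n-1 .$$
A subsequence converges locally to a solution $w$ on $\R$, for some $\tau$. It is bounded on $[0,\infty)$ and $w(0)=0$. After multiplication by a phase, $w$ is real, by uniqueness for the Cauchy problem. The second variation in imaginary directions is the form $\mathsf q(h)=\int(h'^2+(w^2-a_\tau)h^2)$, and it is nonnegative on compactly supported $H^1$ functions.

Let $h_n=w\,(1-y/n)_+\un_{y>0}$. Then $\mathsf q(h_n)=n^{-2}\int_0^nw^2\to0$, while $\mathsf q(h_n,h)\to-w'(0)h(0)$ for every test function $h$. The Cauchy-Schwarz inequality gives $w'(0)=0$, so $w=0$. But $a_\tau\ge1$ on a half-line, which contradicts $\mathsf q\ge0$.
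\end{proof}

We fix these values of $L$ and $\delta$. Let $I_x=[x-(L+1)/\ka(x),\,x+L/\ka(x)]$.

\begin{prop}\label{p:zero}
Let $K\ge1$. For $\eta$ large depending on $K$, and $x\in[-5,R]$,
\begin{equation}\label{hardy}
\ka^3\,\nu\big(r(x)\le\delta\ka\big)\le\frac1K\,\E\int_{I_x}|\alpha|^2+C_K\,\ka\,\E\int_{I_x}|\sigma|^2+C_K\,\ka^{-9},
\end{equation}
where $\ka=\ka(x)$. In particular, $\int_{-5}^R\ka^4\nu(r\le\delta\ka)\,dx$ is admissible.
\end{prop}

\begin{proof}
For $-L-1\le y\le L$ put
$$w(y)=\ka^{-1}u(x+y/\ka),\qquad\hat\alpha(y)=\ka^{-2}\alpha(x+y/\ka),\qquad\hat a(y)=\ka^{-2}a(x+y/\ka).$$
With $\tau=R^{1/3}/\ka$ we have $\hat a-a_\tau=2(R-x)\ka^{-3}y-\ka^{-4}y^2$. This tends to $0$ uniformly in $x$ and $y$.

\emph{Step 1: compactness.} The martingale part $\hat B$ of $w$ is $\ka^{-3/2}$ times a Brownian motion. Its $C^{1/3}$ norm is at most $1$, except on an event of probability $Ce^{-c\ka^3}$. Also $\int|\hat\alpha|^2dy\le K$, except on an event of probability at most $K^{-1}\ka^{-3}\E\int_{I_x}|\alpha|^2$. Off these two events, $w_1=w-\hat B$ satisfies $w_1'=\ka^{-2}b+\hat\alpha$. By Lemma \ref{l:b} (ii), $|w_1|'\le-c|w_1|^2+|\hat\alpha|$ whenever $|w_1|\ge C$. Hence $|w_1|\le C_K$ on $[-L,L]$, whatever the value of $w(-L-1)$. The bound on $|b|$ then shows that $w$ belongs to a ball $\mathcal K$ of $C^{1/3}([-L,L])$ which depends only on $K$. This ball is compact for the uniform norm.

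\emph{Step 2: a Hardy inequality.} We apply Lemma \ref{l:saddle} at each point of the compact set $\{(\tau,w)\in[0,1]\times\mathcal K:|w(0)|\le\delta\}$. We get finitely many $(\tau_k,w^k,h_k,\epsilon_k)$ such that the sets $\{|\tau-\tau_k|<\epsilon_k,\ |w-w^k|_\infty<\epsilon_k\}$ cover it, and such that for large $\eta$,
\begin{equation}\label{witten}
\frac{\ka^6}4\big(\p_{h_k}s_{\hat a}(w)\big)^2-\frac{\ka^3}2\,\p_{h_k}^2s_{\hat a}(w)\ge c_K\ka^3\qquad\text{if }|\tau-\tau_k|<\epsilon_k,\ |w-w^k|_\infty\le2\epsilon_k .
\end{equation}
Here $|\cdot|_\infty$ is the uniform norm on $[-L,L]$. Fix $k$ with $|\tau-\tau_k|<\epsilon_k$ and define $h$ by $h(x+y/\ka)=\ka h_k(y)$. Then $|h|^2_{L^2}\le C_K\ka$, and the left hand side of \eqref{witten} equals $\frac14(\p_hS)^2-\frac12\p_h^2S$. Expanding $\int(\p_hg-\frac12g\,\p_hS)^2d\rho\ge0$ and using \eqref{ibp}, we find
$$\int\Big(\frac14(\p_hS)^2-\frac12\p_h^2S\Big)g^2\,d\rho\le\int(\p_hg)^2d\rho$$
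for bounded $g$ which are Lipschitz in the direction $h$. Take $g=\chi^4\sqrt F$, where $\chi=\min(1,(2-|w-w^k|_\infty/\epsilon_k)_+)$. This gives
$$c_K\ka^3\,\E\chi^8\le C_K\,\ka\,\E\int_{I_x}|\sigma|^2+C_K\,\E\chi^6 .$$
By Young's inequality, $C_K\chi^6\le\frac12c_K\ka^3\chi^8+C_K'\ka^{-9}$. We sum over $k$ and obtain \eqref{hardy}.

For the last claim, multiply \eqref{hardy} by $\ka(x)$ and integrate. Since $\int\ka(x)\un_{y\in I_x}dx\le C$ for all $y$, the result is at most $CK^{-1}\cH+C_KR\,\cI+C_K\eps_\eta$, and $K$ is arbitrary.
\end{proof}

We next bound $Y$. Apply It\^o's formula to $\ka^{-4}|\alpha|^2$ on $[x_0,R]$, where $x_0\ge-5$. We have $\nabla b\le C\ka$ if $r\ge\delta\ka$, and $\nabla b\le C\ka^4$ everywhere. So \eqref{da} and \eqref{ext} give
\begin{equation}\label{Y}
\E\int_{x_0}^R\ka^{-4}|Y|^2dx\le2\cI+\frac CR\,\cH+C\,\E\int_{x_0}^R|\alpha|^2\un_{r<\delta\ka}\,dx\le C(\cH+\cI).
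\end{equation}
Since $|Z|\le|Y|+C(\ka^4+r)$, we have $|Z|\le CA^{-1/2}(\ka^{-4}|Y|^2+\se)$ on $\{\se\ge A\ka^4\}$. Hence, for $A\ge A_0$,
\begin{equation}\label{Z}
\E\int_{-5}^R|Z|\,\un_{\se\ge A\ka^4}\,dx\le CA^{-1/2}(1+\cH+\cI).
\end{equation}
We can now make the constant in \eqref{e0} small.

\begin{prop}\label{p:large}
For every $\eps>0$ there are $A$ and $C_\eps$ such that, for large $\eta$,
$$\E\int_{-4}^R\se\,\un_{\se>A\ka^4}\,dx\le\eps(1+\cH)+C_\eps\,\eta\,\cI .$$
\end{prop}

\begin{proof}
For a vector field $g(x,z)$, \eqref{dv} shows that the drift of $g(x,u)\cdot v$ is
\begin{equation}\label{virial}
v\cdot\nabla g\,v+g\cdot(\nabla U-\hs)+\Big(\p_xg+\frac12\Delta g\Big)\cdot v+\Tr(\nabla g\,Z).
\end{equation}

\emph{Step 1: large $r$.} Let $K$ be large. Take $g=\vartheta(r/K\ka)\,u$, where $\vartheta$ is smooth, nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then $\vartheta\le\nabla g\le C$ and $|\p_xg|+|\Delta g|\le CK\ka^2$. So \eqref{virial} is at least
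$$\frac12\vartheta\,\se-C\,\un_{r\ge K\ka}\big(K^{-1}\se+|Z|+|\hs|^2\big).$$
We have $|g\cdot v|\le K^{-1}\se\,\un_{r\ge K\ka}$. At $x=R$ we have $g\cdot v\le r|\alpha|$, because $\beta\le0$. We integrate $d(\min(1,x+5)\,g\cdot v)$ over $[-5,R]$ and use \eqref{e0}, \eqref{bdry} and \eqref{Z}. For large $\eta$ this yields
\begin{equation}\label{big1}
\E\int_{-4}^R\se\,\un_{r\ge2K\ka}\,dx\le\frac CK(1+\cH)+C_K\,\eta\,\cI .
\end{equation}

\emph{Step 2: large $v$.} Take now $g=\ka u/\sqrt{\ka^2+r^2}$, so that $|g|\le\ka$ and $(1+r^2/\ka^2)^{-3/2}\le\nabla g\le1$. Put
$$G=2\ka|v|+g\cdot v-K^8\ka^3 .$$
Then $\{|v|>K^8\ka^2\}\subset\{G>0\}\subset\{3|v|>K^8\ka^2\}$. On the last set,
$$\ka^2|v|+K^8\ka^4+\ka|\nabla U|\le CK^{-4}\se .$$
By the It\^o-Tanaka formula, the convexity of $|v|$ and \eqref{virial}, the finite variation part of $dG_+$ is at least
$$\un_{G>0}\Big(v\cdot\nabla g\,v-C\big(K^{-4}\se+|Z|+|\hs|^2\big)\Big)dx .$$
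At $x=R$, the bound on $|b|$ gives $G_+\le3\ka|\alpha|+CK^{-4}(r-5\ka)_+^3$. At $x=-4$ we use $G_+\ge0$. Also $\nabla g\ge cK^{-3}$ when $r<2K\ka$. Lemma \ref{l:apriori}, \eqref{e0}, \eqref{bdry} and \eqref{Z} thus give
\begin{equation}\label{big2}
\E\int_{-4}^R|v|^2\,\un_{r<2K\ka,\ |v|>K^8\ka^2}\,dx\le\frac CK(1+\cH)+C_K\,\eta\,\cI .
\end{equation}
If $\se>2K^{16}\ka^4$ and $r<2K\ka$, then $|v|>K^8\ka^2$ and $\se\le2|v|^2$. We conclude from \eqref{big1} and \eqref{big2}, with $A=2K^{16}$.
\end{proof}

\section{Logarithmic Sobolev inequality for gauge invariant functions}

This section is devoted to the following result.

\begin{prop}\label{p:inv}
For large $\eta$, $\ 2C_P^{\rm inv}\le C_{LS}^{\rm inv}\le C\eta$.
\end{prop}

We first estimate the current. Here we use that no current can flow out of the trap.

\begin{lem}\label{l:j}
The quantity $\E\int_{-4}^R\min(j^2/\ka^2,\ka^4)\,dx$ is admissible.
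\end{lem}

\begin{proof}
Integrate \eqref{dj} from $x$ to $x_1$ and average over $x_1\in[R,R+1]$. This gives
$$|j(x)|\le\E\Big[\int_x^{R+1}r\,\mathsf g\,dy\,\Big|\,\cF_x\Big],\qquad\mathsf g=|\hs|+|\alpha|\un_{y>R},$$
and $\E\int\mathsf g^2\le4\cI$ by \eqref{ext}. Write the right hand side as $j_1+j_2$, according to whether $r(y)\le12\ka(x)$ or not. Then $\E j_1^2\le CR\,\ka(x)^2\cI$. In $j_2$ we have $r(y)>6\ka(y)$, so by Lemma \ref{l:apriori},
$$\ka(x)\,\E j_2\le\E\int_{-4}^{R+1}r^2\un_{r>6\ka}\,\mathsf g\,dy\le C\sqrt{(1+\cH)\cI}.$$
Since $\min(j^2/\ka^2,\ka^4)\le2j_1^2/\ka^2+2\ka j_2$, the quantity in the statement is at most $CR^2\cI+CR\sqrt{(1+\cH)\cI}$. Recall that $R^2=\eta$.
\end{proof}

For the radial part we use a coupling. Let $dB^r=r^{-1}u\cdot dB$, and let $\bar r$ solve
$$d\bar r=\Big(\beta(x,\bar r)+\frac1{2\bar r}\Big)dx+dB^r,\qquad x\ge-4 .$$
We take $\bar r(-4)$ independent of $u$, with the law of $|u(-4)|$ under $\rho$. Then the process $\bar r$ has the law of $|u|$ under $\rho$. In particular it neither vanishes nor explodes. Let
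$$\cR=\cR_x=\{r\ge\delta\ka,\ \ \delta\ka\le\bar r\le6\ka\}.$$
We apply Proposition \ref{p:zero} to $F$ and to the constant $1$, and Lemma \ref{l:apriori} to the constant $1$. They show that $\E\int_{-4}^R(\ka^4+\bar r^4)\un_{\cR^c}dx$ is admissible. For every $A\ge1$,
$$\se\,\un_{\cR^c}\le A\ka^4\un_{\cR^c}+\se\,\un_{\se>A\ka^4},\qquad
\frac{j^2}{r^2}\un_\cR\le CA\min\Big(\frac{j^2}{\ka^2},\ka^4\Big)+\se\,\un_{\se>A\ka^4}.$$
Also $|\alpha|^2\le C(\ka^4+\se)$. Proposition \ref{p:large}, Lemma \ref{l:j}, \eqref{e0} and the first inequality in \eqref{Y} now show that $\E\int_{-4}^R\mathcal N\,dx$ is admissible, where
$$\mathcal N=(\ka^4+\bar r^4+\se)\un_{\cR^c}+\frac{j^2}{r^2}\un_\cR+\ka^{-4}|Y|^2+\ka^{-6}(\ka^4+\se)+|\hs|^2 .$$
Finally, set
$$s=r^2-\bar r^2,\qquad q=\mathrm{Re}(v/u),\qquad\bar q=m(x,\bar r),\qquad\cD=s^2+(r^2+\bar r^2)(q-\bar q)^2 .$$

\begin{lem}\label{l:BO}
The quantity $\E\int_{-3}^R\cD\,\un_\cR\,dx$ is admissible.
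\end{lem}

\begin{proof}
Let $\chi_1$ be a smooth cut-off function equal to $0$ on $[0,\delta/2]$ and to $1$ on $[\delta,\infty)$. Let $\chi_2$ be one equal to $1$ on $[\delta,6]$ and supported in $[\delta/2,7]$. Consider
$$\Phi=\chi_1(r/\ka)\,\chi_2(\bar r/\ka)\,s\,(q-\bar q).$$
Without noise and cut-offs, $s(q-\bar q)$ is the flux associated with the multiplier of \cite{bo}. On the support of the cut-offs, It\^o's formula gives
\begin{align*}
ds&=2(r^2q-\bar r^2\bar q)\,dx+2(r-\bar r)\,dB^r,\\
dq&=\Big(r^2-a-q^2+\frac{j^2}{r^4}+O\Big(\frac{|\hs|}r+\frac{|Z|}{r^2}\Big)\Big)dx+O\Big(\frac{|Z|}r+\frac{|v|}{r^2}\Big)dB,\\
d\bar q&=\big(\bar r^2-a-\bar q^2+O(\ka^{-1})\big)dx+O(1)\,dB^r .
\end{align*}
For the second line we used \eqref{dv}, the holomorphy of $1/z$ and $\mathrm{Im}(v/u)=j/r^2$. For the third we used the equation
$$\p_xm+\frac12\p_r^2m+\Big(\beta+\frac3{2r}\Big)\p_rm+m^2=r^2-a,$$
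which follows from that of $\psi$, and the bound $|\p_rm|\le2|\nabla b|/r\le C$ from \eqref{lip}. Now
$$2(r^2q-\bar r^2\bar q)(q-\bar q)+s\,(s-q^2+\bar q^2)=\cD,\qquad|r-\bar r|\le|s|/r .$$
So the drift of $s(q-\bar q)$ is
\begin{equation}\label{driftBO}
\cD+\frac{s\,j^2}{r^4}+|s|\,O\Big(\frac{|\hs|}r+\frac{|Z|}{r^2}+\frac{|v|}{r^3}+\frac1\ka\Big).
\end{equation}
By \eqref{lip}, $|Z|\le|Y|+Cr$. The last term in \eqref{driftBO} is therefore at most $\frac12s^2+C\mathcal N$ in absolute value. The middle term is at least $-Cj^2/r^2\ge-C\mathcal N$.

The derivatives of the cut-offs vanish on $\cR$. The product of the cut-offs has drift $O(\ka+|v|/r)$ and noise coefficient $O(1/\ka)$. On its support, $|s(q-\bar q)|\le C(r|v|+\ka r^2)$, and the noise coefficient of $s(q-\bar q)$ is $O(r|Z|+|v|+r^2)$. So the terms containing derivatives of the cut-offs are bounded by
$$C\big(\ka^4+\se+r|Y|/\ka\big)\un_{\cR^c}\le C\mathcal N .$$
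We conclude that the drift of $\Phi$ is at least $\frac12\cD\un_\cR-C\mathcal N$.

Let $\omega=\min(1,(x+4)^6)$, so that $\omega'\le\eps\ka\omega+C_\eps\ka^{-5}$ for any $\eps>0$. We have $\ka|\Phi|\le C\cD$ on $\cR$, and $\ka|\Phi|\le C(\ka^4+\se)$ everywhere. Hence $\omega'|\Phi|\le\frac14\omega\cD\un_\cR+C\mathcal N$. Integrating $d(\omega\Phi)$ over $[-4,R]$, we get
$$\frac14\,\E\int_{-3}^R\cD\un_\cR\,dx\le\E\,\Phi(R)+C\,\E\int_{-4}^R\mathcal N\,dx .$$
Since $q=m(x,r)+u\cdot\alpha/r^2$ and $m$ is nonincreasing, $\Phi\le Cr|\alpha|$. So $\E\,\Phi(R)$ is admissible by \eqref{bdry}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:inv}]
\emph{Step 1: the drift.} The angular component of $\alpha$ is $j/r$. Its radial component is
$$r(q-\bar q)+(r-\bar r)\bar q+\beta(x,\bar r)-\beta(x,r).$$
On $\cR$, the sum of the last three terms is $O(|s|)$, by \eqref{lip} and $|\bar q|\le C\ka$. On $\cR\cap\{r>7\ka\}$ we have $s\ge cr^2$. Therefore
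$$|\alpha|^2+\ka^2|r-\bar r|^2+|r-\bar r|^4+r^4\un_{r>7\ka}+\ka^4\un_{r<\delta\ka}\le C(\cD\un_\cR+\mathcal N)=:\mathcal N'.$$
By Lemma \ref{l:BO}, $\E\int_{-3}^R\mathcal N'dx$ is admissible. With \eqref{ext}, this shows that $\E\int_0^\infty|\alpha|^2$ is admissible. By reflection, so is $\E\int_0^\infty|\check\alpha|^2$.

\emph{Step 2: the law of $u(0)$.} Assume now that $F$ is gauge invariant. Then $\cH_0=\Ent(\E_\rho[F|u(0)])$ is the relative entropy of the laws of $|u(0)|$ under $\nu$ and $\rho$. We estimate it by a coupling with a change of drift, as in \cite{atw}. For $x_0\in[-2,-1]$, let $\zeta$ be the value of $(\bar r-r)u/r$ at $x_0$, and put
$$\hat u(x)=u(x)+\frac x{x_0}\,\zeta,\qquad x_0\le x\le0 .$$
Then $\hat u(0)=u(0)$ and $|\hat u(x_0)|=\bar r(x_0)$. If the diffusion with drift $b$ starts from the law of $\hat u(x_0)$, its modulus at $0$ has the same law as under $\rho$. Girsanov's theorem thus gives
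$$\cH_0\le\frac12\,\E\int_{x_0}^0\Big|\alpha+b(x,u)-b(x,\hat u)+\frac\zeta{x_0}\Big|^2dx .$$
By \eqref{lip} and the bound on $|b|$,
$$|b(x,u)-b(x,\hat u)|^2\le C\big(\ka^2|\zeta|^2+|\zeta|^4+r^4\un_{r>7\ka}+\ka^4\un_{r<\delta\ka}\big)\le C\big(\mathcal N'(x_0)+\mathcal N'(x)\big).$$
Averaging over $x_0$, we see that $\cH_0$ is admissible.

\emph{Step 3: conclusion.} By \eqref{chain} with $x=0$, $\cH$ is admissible. Taking $\eps=1/4$, we get $\cH\le\frac13+C\eta\cI$. By density,
\begin{equation}\label{defective}
\Ent f^2\le C\eta\,\cE(f)+\frac13\|f\|_2^2
\end{equation}
for every gauge invariant $f$ in the domain of $\cE$. Jensen's inequality gives
\begin{equation}\label{support}
\Ent f^2\ge\|f\|_2^2\,\log\frac1{\rho(f\ne0)} .
\end{equation}
Let $f_0$ be a median of $f$, and apply both inequalities to $(f-f_0)_+$ and $(f-f_0)_-$. Since $\log2>1/3$, we obtain $C_P^{\rm inv}\le C\eta$. Rothaus' inequality $\Ent f^2\le\Ent(f-\Pi_0f)^2+2\Var f$ (see \cite[Section 5.1]{bgl}) and \eqref{defective} then give $C_{LS}^{\rm inv}\le C\eta$. The bound $2C_P^{\rm inv}\le C_{LS}^{\rm inv}$ follows by linearization.
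\end{proof}

\section{The phase of the condensate}

We first show that $\rho$ concentrates near the circle $\{e^{i\theta}Q\}$. Put
$$\cM(u)=\int_{-R}^R|u|^2dx+\sqrt R\,\big(|u(R)|^2+|u(-R)|^2\big).$$

\begin{lem}\label{l:cond}
We have $\E_\rho(\cM/N-1)^2\le C/R$. As $\eta\to\infty$,
$$\E_\rho(|\ell|-1)^2\to0,\qquad\E_\rho\int_{-R}^R|u-e^{i\Theta}Q|^2dx=o(N).$$
\end{lem}

\begin{proof}
Under $\mu_0$, each component of $u(x)$ has variance
$$G(x)=\sup\Big\{h(x)^2:\int(h'^2+a_-h^2)\le1\Big\}.$$
This is at most $C(1+a_-)^{-1/2}$ for $|x|\ge R$, and at most $CR$ for $|x|\le R$. Let $\tilde Q=(Q-1)_+$, so that $|\tilde Q'|\le R$ and $|\tilde Q^2-a_+|\le2R$. We use the translate of $\mu_0$ by $\tilde Q$ as a trial measure in the Gibbs variational principle for \eqref{gibbs}. This gives
$$\E_\rho\int(r^2-a_+)^2dx\le C\int\big(\tilde Q'^2+(\tilde Q^2-a_+)^2+\tilde Q^2G+G^2\big)dx\le CR^4 .$$
Together with $\E_\rho\, r(\pm R)^4\le CR^4$, it proves the first claim. Since $(r-Q)^2\le|r^2-a_+|$, it also gives $\E_\rho\int_{-R}^R(r-Q)^2dx\le CR^{5/2}=o(N)$.

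Let $\mathsf n=u/r$, and let $\chi_1$ be as in the proof of Lemma \ref{l:BO}. Under $\rho$ the drift of $u$ is radial. So $\chi_1(r/\ka)\mathsf n$ has drift $O(\ka^{-2}+\ka\un_{r<\delta\ka})$ and noise coefficient $O(1/\ka)$. By \eqref{hardy} with $F=1$, $\rho(r(x)<\delta\ka)\le C\ka^{-12}$. Using also the reflection symmetry, we get $\sup_{|x|\le R}\E_\rho|\mathsf n(x)-\mathsf n(0)|\to0$. Hence
$$\E_\rho\int_{-R}^R|u-\mathsf n(0)Q|^2dx=o(N).$$
This implies $\E_\rho|\ell-\mathsf n(0)|^2\to0$, and the lemma follows.
\end{proof}

The total mass is infinite $\rho$-a.s., so the derivative $\p_\theta f=(Df,iu)$ along the gauge group is not controlled pointwise by $|Df|_{L^2}$. We therefore integrate out the exterior of the condensate. Let $\cG$ be the $\sigma$-field generated by $u|_{[-R,R]}$, and $f^R=\E_\rho[f|\cG]$.

\begin{lem}\label{l:marg}
For $F$ as in Section 4,
\begin{equation}\label{margF}
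\cH\le\Ent F^R+\cI,\qquad\int\frac{|\p_\theta F^R|^2}{\cM F^R}\,d\rho\le(1+2R^{-1/2})\,\cI .
\end{equation}
For $f\in\cC$,
\begin{equation}\label{margf}
\|f-f^R\|_2^2\le2\,\cE(f),\qquad\int\cM^{-1}|\p_\theta f^R|^2d\rho\le2\,\cE(f),
\end{equation}
\begin{equation}\label{margK}
\Big\|\p_\theta f^R-\E_\rho\Big[\int_{-R}^Riu\cdot Df\,dx\,\Big|\,\cG\Big]\Big\|_1\le CR\,\cE(f)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from \eqref{chain} and \eqref{ext}. By \eqref{dj}, $\E[\int_R^\infty iu\cdot\sigma\,dx\,|\,\cF_R]=iu(R)\cdot\alpha(R)$, and similarly on the left. Since $\p_\theta$ commutes with $\E_\rho[\,\cdot\,|\cG]$,
$$\frac{\p_\theta F^R}{F^R}=\E\Big[\int_{-R}^Riu\cdot\sigma\,dx+iu(R)\cdot\alpha(R)+iu(-R)\cdot\check\alpha(R)\,\Big|\,\cG\Big].$$
The second bound follows from the Cauchy-Schwarz inequality and \eqref{ext}. The boundary terms have $L^1(\nu)$ norm at most $(\E\,r(\pm R)^2\,\cI)^{1/2}$. To get \eqref{margf} and \eqref{margK}, take $F=1+t(f-\Pi_0f)$ and let $t\to0$.
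\end{proof}

\begin{prop}\label{p:lsi}
For large $\eta$ and all $\eps\in(0,1]$,
\begin{equation}\label{B}
\Ent f^2\le(C\eta+\eps N)\,\cE(f)+\Big(C+\log\frac1\eps\Big)\|f\|_2^2 .
\end{equation}
For each $\eps>0$ and $\eta$ large depending on $\eps$,
\begin{equation}\label{A}
\Ent f^2\le(2+\eps)N\,\cE(f)+\eps\|f\|_2^2 .
\end{equation}
\end{prop}

\begin{proof}
By density we may take $f^2=F$ as in Section 4. Let $\bar F$ be the average of $F$ over the gauge group. By convexity and Proposition \ref{p:inv}, $\Ent\bar F^R\le\Ent\bar F\le C\eta\cI$. Let $\bar\E$ be the expectation under $\bar F^R\rho$. For each $u$, the function $g(\theta)=F^R(e^{i\theta}u)/\bar F^R(u)$ is a probability density for the uniform probability measure on the circle. Let $\mathsf h$ be its entropy, and write its Fisher information as $\cM\iota$. By \eqref{margF},
$$\cH\le C\eta\cI+\bar\E\,\mathsf h,\qquad\bar\E\,\iota\le(1+2R^{-1/2})\cI .$$
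The sharp logarithmic Sobolev inequality on the circle \cite{we} gives $\mathsf h\le\frac12\cM\iota$. Also $\sup g\le1+\pi\sqrt{\cM\iota}$, so for any $\Lambda>0$,
\begin{equation}\label{logform}
\mathsf h\le\log(1+\Lambda\iota)+\log(1+\pi^2\cM/\Lambda).
\end{equation}
We shall use the entropy inequality $\bar\E\,G\le\Ent\bar F^R+\log\E_\rho e^G$. With $\Lambda=N$ and Jensen's inequality, it gives $\cH\le C\eta\cI+\log(1+N\cI)+C$. This implies \eqref{B}.

For \eqref{A}, let $\Omega=\{\cM>(1+\eps)N\}$. Off $\Omega$ we have $\mathsf h\le\frac12(1+\eps)N\iota$. On $\Omega$ we use \eqref{logform} with $\Lambda=1$, and Lemma \ref{l:cond}:
$$\bar\E\big[\un_\Omega\log(1+\pi^2\cM)\big]\le4\Ent\bar F^R+4\,\E_\rho\big[\un_\Omega(1+\pi^2\cM)^{1/4}\big]\le C\eta\cI+C_\eps N^{1/4}R^{-1}.$$
Since $\cI=4\cE(f)$, $\eta=o(N)$ and $N^{1/4}=o(R)$, we obtain \eqref{A} after changing $\eps$.
\end{proof}

Fix $s\in(0,1]$. We apply Lemma \ref{l:gross}, using \eqref{B} with $\eps=s/q$ when $q\le\eta^3$, and \eqref{super} with $M=2\eta(q/\eta^3)^{1/5}$ when $q>\eta^3$. The two integrals in that lemma are at most $sN+C\eta\log\eta$ and $C+\log(1/s)$, respectively. Hence, for $\eta$ large depending on $s$, and for all $\gamma>0$,
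\begin{equation}\label{ultra2}
\|P_t\|_{2\to\infty},\ \|P_t\|_{1\to2}\le C/s\qquad\text{if }\gamma t\ge sN .
\end{equation}

We now allow complex valued functions of $u$, and put $\|f\|_*^2=\|f\|_2^2+N\cE(f)$. By \eqref{B}, the functions $|f|^2$ with $\|f\|_*\le1$ are uniformly integrable, uniformly for large $\eta$.

Let $\varsigma\in[0,1/\gamma_0]$; all limits below are uniform in $\varsigma$. Let $\chi\in C_0^\infty(\frac14,4)$ be equal to $1$ on $[\frac12,2]$, and set
$$g_k=\chi(|\ell|)\exp\big\{-ik(\Theta+\varsigma\log|\ell|)\big\},\qquad k\in\mathbb Z .$$
This is a smooth, compactly supported function of $\ell$. So $|g_k|+\sqrt N\,|Dg_k|_{L^2}\le C_k$ everywhere. By Lemma \ref{l:cond}, $g_k-e^{-ik\Theta}\to0$ in probability.

\begin{lem}\label{l:compact}
We have $\displaystyle\limsup_{\eta\to\infty}\ \sup_{\|f\|_*\le1}\Big\|f-\sum_{|k|\le K}\Pi_kf\Big\|_2\le\frac CK$.
\end{lem}

\begin{proof}
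We may assume $f\in\cC$. Write $f=\sum f_k$, where $f_k(e^{i\theta}u)=e^{ik\theta}f_k(u)$. This decomposition is orthogonal for both $\|\cdot\|_2$ and $\|\cdot\|_*$.

Fix $k$. The function $f_kg_k$ is gauge invariant, and $\cE(f_kg_k)\le C_k/N$. By Proposition \ref{p:inv}, its variance is at most $C_k\eta/N\to0$. By uniform integrability, $\|f_k(g_k-e^{-ik\Theta})\|_2\to0$. Hence $\|f_k-\Pi_kf\|_2\to0$.

Let $f_>=\sum_{|k|>K}f_k$. Since $\cM$ is gauge invariant, Parseval's identity on each orbit and \eqref{margf} give $\int\cM^{-1}|f_>^R|^2d\rho\le2K^{-2}N^{-1}$. Using \eqref{margf} again,
$$\int_{\cM\le2N}|f_>|^2d\rho\le8K^{-2}+4N^{-1}.$$
The integral over $\{\cM>2N\}$ tends to $0$, by Lemma \ref{l:cond} and uniform integrability.
\end{proof}

\section{Convergence to equilibrium}

In this section $J$ denotes multiplication by $i$ in the real Hilbert space $L^2(\R,\C)$. This distinguishes it from the imaginary unit in the values of our functions. Define the complex bilinear form
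$$\mathfrak a(f,g)=\frac N{1+\varsigma^2}\int\big(Df,(1+\varsigma J)Dg\big)\,d\rho ,$$
and let $\cA$ be the associated operator. If $\varsigma=1/\gamma$, then $\mathfrak a=T\cE_\gamma$ and $e^{-s\cA}=P_{sT}$. If $\varsigma=0$, then $\cA$ is the self-adjoint operator of $N\cE$.

\begin{lem}\label{l:quasi}
For each $k$, $\ \sup_{\|f\|_*\le1}\big|\mathfrak a(f,g_k)-k^2\int fg_k\,d\rho\big|\to0$ as $\eta\to\infty$.
\end{lem}

\begin{proof}
We may assume $f\in\cC$. Let $\mathsf n=Qe^{i\Theta}/(N|\ell|)$. Then $D\log|\ell|=\mathsf n$ and $D\Theta=J\mathsf n$. The correction $\varsigma\log|\ell|$ in $g_k$ was chosen because of the identity
$$(1+\varsigma J)(J+\varsigma)=(1+\varsigma^2)J .$$
It gives
$$\frac N{1+\varsigma^2}(1+\varsigma J)Dg_k=-ik\,g_k\,\frac{J(Qe^{i\Theta})}{|\ell|}+O\big(|\chi'(|\ell|)|\,Q\big).$$
By Lemma \ref{l:cond}, this differs from $-ik\,g_k\un_{[-R,R]}Ju$ by $o(\sqrt N)$ in $L^2(\rho;L^2(\R))$. Since $\cE(f)\le1/N$,
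$$\mathfrak a(f,g_k)=-ik\int g_k\Big(\int_{-R}^RJu\cdot Df\,dx\Big)d\rho+o(1).$$
The function $g_k$ is bounded and $\cG$-measurable, and $R=o(\sqrt N)$. So \eqref{margK} shows that
$$\mathfrak a(f,g_k)=-ik\int g_k\,\p_\theta f\,d\rho+o(1)=ik\int f\,\p_\theta g_k\,d\rho+o(1).$$
Finally, $\p_\theta g_k=-ikg_k$.
\end{proof}

\begin{prop}\label{p:semi}
For each $s>0$, $\ \|e^{-s\cA}-\sum_ke^{-k^2s}\Pi_k\|_{2\to2}\to0$ as $\eta\to\infty$.
\end{prop}

\begin{proof}
Let $\mathcal T=(1+\cA)^{-1}$ and $\mathcal T_0=\sum_k(1+k^2)^{-1}\Pi_k$. If $\|\phi\|_2\le1$ and $f=\mathcal T\phi$, then $\|f\|_*\le C(\gamma_0)$. By Lemma \ref{l:quasi},
$$\int\phi g_k\,d\rho=\int fg_k\,d\rho+\mathfrak a(f,g_k)=(1+k^2)\int fg_k\,d\rho+o(1).$$
Thus $\|\Pi_kf-(1+k^2)^{-1}\Pi_k\phi\|_2\to0$ for each $k$, uniformly in $\phi$. With Lemma \ref{l:compact}, we get $\|\mathcal T-\mathcal T_0\|_{2\to2}\to0$.

The numerical range of $\cA$ lies in the sector $\{|\mathrm{Im}\,z|\le\mathrm{Re}\,z/\gamma_0\}$. Let $\Gamma$ be the boundary of the translate of this sector by $-1/2$. Then
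$$e^{-s\cA}=\frac1{2\pi i}\int_\Gamma e^{-sz}(z-\cA)^{-1}dz,\qquad(z-\cA)^{-1}=\mathcal T\big((1+z)\mathcal T-1\big)^{-1},$$
and the resolvent is bounded on $\Gamma$, uniformly in $\eta$ and $\varsigma$. The operator $\mathcal T_0$ is self-adjoint, with a spectrum that does not depend on $\eta$. So for each $z\in\Gamma$, the difference $(z-\cA)^{-1}-\sum_k(z-k^2)^{-1}\Pi_k$ tends to $0$ in norm. We conclude by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For $\varsigma=0$ we have $\|e^{-\cA}-\Pi_0\|_{2\to2}=e^{-N/C_P}$. Proposition \ref{p:semi} thus gives $C_P\sim N$.

We always have $C_{LS}\ge2C_P$. Suppose that for some $c>0$, along a sequence $\eta\to\infty$, there are nonconstant $f\ge0$ with $\Ent f^2\ge(2+c)N\cE(f)$. By \eqref{A}, $N\cE(f)=o(\|f\|_2^2)$. Using the Poincar\'e inequality, we may normalize so that
$$f=1+tg,\qquad t\to0^+,\qquad\Pi_0g=0,\qquad N\cE(g)=1,\qquad\|g\|_2^2\le1+o(1).$$
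Let $G=(|g|-t^{-1/2})_+$. Then $\rho(G\ne0)\to0$. By \eqref{B} and \eqref{support}, $\|G\|_2\to0$. As $\eps$ is arbitrary in \eqref{B}, also $\Ent G^2\to0$. It follows that $\int G^2\log_+G^2d\rho\to0$. Now
$$\Ent f^2\le\int(f^2\log f^2-f^2+1)\,d\rho .$$
The integrand is at most $(2+o(1))t^2g^2$ where $|g|\le2t^{-1/2}$, and at most $Ct^2G^2\log_+G^2$ elsewhere. Hence $\Ent f^2\le(2+o(1))t^2$. This is a contradiction, since $N\cE(f)=t^2$. Thus $C_{LS}\sim2N$.

In view of Proposition \ref{p:inv}, it remains to bound $C_P^{\rm inv}$ from below. Fix a nonzero function $0\le\varphi\in C_0^\infty(\frac14,\frac12)$, and put
$$\ell_\pm=R^{-2}\int\varphi(\pm x/R)\,u\,dx,\qquad z_\pm=\frac{\ell_\pm}{\sqrt{1+|\ell_\pm|^2}},\qquad g=\mathrm{Im}(z_+\bar z_-).$$
Then $g$ is gauge invariant and $\cE(g)\le CR^{-3}$. By reflection, $\Pi_0g=0$. Take $F=1+g/2$. For $|x|\le R/4$, \eqref{dj} and Lemma \ref{l:cond} give
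$$\E\,j(x)=\frac12\E_\rho\int_x^\infty iu\cdot Dg\,dy=\frac12\E_\rho\,\mathrm{Re}(z_+\bar z_-)\ge c .$$
The It\^o integral $\Xi=\int_{-R/4}^{R/4}iu\cdot du$ thus satisfies $\E\,\Xi\ge cR$. On the other hand $\E_\rho\Xi=0$ and $\E_\rho\Xi^2\le CR^3$. So $cR\le\E_\rho[g\,\Xi]\le CR^{3/2}\|g\|_2$, and $\Var g\ge c/R\ge c\eta\,\cE(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
If $\phi$ is bounded and continuous, so is $P_t\phi$. Since $\rho$ has full support,
$$|P_t\phi(X_0)-\Pi_0\phi|\le\|P_t-\Pi_0\|_{1\to\infty}\|\phi\|_1\qquad\text{for every }X_0\in L^p(\R).$$
By \eqref{ultra}, the density $\mathsf p_t(X_0,\cdot)$ therefore exists and is bounded. The left hand side of \eqref{unif} equals $\|P_t-\Pi_0\|_{1\to\infty}$. In the same way, $d(t)=\sup_{0\le\phi\le1}\|P_t\phi-\Pi_0\phi\|_\infty$. For $t\ge2t_0$,
\begin{equation}\label{sandwich}
\|P_t-\Pi_0\|_{1\to\infty}\le\|P_{t_0}\|_{2\to\infty}\,\|P_{t-2t_0}-\Pi_0\|_{2\to2}\,\|P_{t_0}\|_{1\to2}.
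\end{equation}
Take $\gamma t_0=\frac12(1+\eta)^{3/2}$. The outer factors are bounded by an absolute constant, by \eqref{ultra2} for large $\eta$ and by \eqref{ultra} otherwise. The middle factor is at most $e^{-\gamma(t-2t_0)/C_P}$. By Theorem \ref{t3} and Lemma \ref{l:crude}, $C_P\le C(1+\eta)^{3/2}$. This proves \eqref{unif}.

The equality of the rates follows from \eqref{sandwich} and the inequalities
$$d(t)\le\|P_t-\Pi_0\|_{1\to\infty},\qquad\|P_{t+1}-\Pi_0\|_{2\to2}\le2\,d(t)\,\|P_1\|_{2\to\infty}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Part (ii) is Proposition \ref{p:semi} with $\varsigma=1/\gamma$.

By (ii), $P_T-\Pi_0$ is within $o(1)$ of the self-adjoint operator $\sum_{k\ne0}e^{-k^2}\Pi_k$. This operator has norm $e^{-1}$, and $e^{-1}$ is an isolated point of its spectrum, which does not depend on $\eta$. By the stability of the Riesz projection, $P_T-\Pi_0$ has a spectral value tending to $e^{-1}$. So its norm and its spectral radius both tend to $e^{-1}$. The spectral radius is $e^{-\lambda(\gamma,\eta)T}$, whence $\lambda(\gamma,\eta)T\to1$. The second claim in (i) follows from the convergence of the norm, \eqref{sandwich} with $t_0=T/2$, and \eqref{ultra2}. Note that $\gamma T\ge N/(1+\gamma_0^{-2})$.

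For (iii), let $\mathsf K_s=\sum_ke^{-k^2s}\Pi_k$. This operator takes the conditional expectation given $\Theta$ and then applies the heat semigroup of the circle. Hence
$$\sup_{0\le\phi\le1}\|\mathsf K_s\phi-\Pi_0\phi\|_\infty=d_\circ(s).$$
The supremum is attained at $\phi_s=\un_A(\Theta)$, for a subset $A$ of the circle that does not depend on $\eta$. Let $0<\eps<s$. By (ii) and \eqref{ultra2}, $\|P_{sT}-P_{\eps T}\mathsf K_{s-\eps}\|_{2\to\infty}\to0$. Thus $\limsup d(sT)\le d_\circ(s-\eps)$, and we let $\eps\to0$. Conversely, $\|P_{sT}\phi_s-\mathsf K_s\phi_s\|_2\to0$, and the law of $\mathsf K_s\phi_s$ under $\rho$ does not depend on $\eta$. So $\liminf d(sT)\ge d_\circ(s)$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:b}]
(i) We show that $\psi(x,\cdot)$ is a log-concave function of $|z|^2$. This property holds for $\psi_0$ and for $e^{-tU(y,\cdot)}$, and it is preserved by products and pointwise limits. Truncate the integral in \eqref{psi} and approximate the Feynman-Kac integral by Riemann sums. It then suffices to check that the planar heat semigroup preserves the property.

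Let $g$ be smooth, positive, bounded and log-concave on $[0,\infty)$, and let $B$ be a planar Brownian motion. With $s=|z|^2/2t$ and $e^{-V(\tau)}=g(2t\tau)e^{-\tau}$,
$$\E\,g(|z+B_t|^2)=e^{-s}\sum_{k\ge0}c_k\frac{s^k}{k!},\qquad c_k=\frac1{k!}\int_0^\infty\tau^ke^{-V(\tau)}d\tau .$$
By integration by parts, $c_{k-1}/c_k$ is the mean of the nondecreasing function $V'$ for the weight $\tau^ke^{-V}$. It is therefore nondecreasing in $k$; this is the moment inequality of \cite{kpb}. The logarithmic derivative of $\sum c_ks^k/k!$ is the mean of $c_{k+1}/c_k$ for the weights $c_ks^k/k!$, so it is nonincreasing in $s$. This proves that $m$ is nonincreasing. The eigenvalues of $\nabla b$ are $m$ and $m+r\p_rm\le m$.

For $x\ge R$, the expectation in \eqref{psi} is a log-concave function of $z$, by Pr\'ekopa's theorem. Being radial, it is nonincreasing in $|z|$. Since $a_-(y)\ge2R(y-x)$ for $y\ge x$,
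$$m\le\frac{w_0'}{w_0}(x)=-\inf\Big\{\int_x^\infty(h'^2+a_-h^2)\,dy:\ h(x)=1\Big\}\le-cR^{1/3}\le-1 .$$

(ii) Let $a_0=\sup_{y\ge x}a_+(y)$, $y_0=\max(x,R+1)$ and $y_1=y_0+\pi/2$. Put $\theta(y)=1$ for $y\le y_0$ and $\theta(y)=\cos(y-y_0)$ on $[y_0,y_1]$. Define
$$\tilde\phi(y,z)=\frac1{\sqrt2}\Big(a_0r-\frac{\theta r^3}3\Big),\qquad\tilde U=\p_y\tilde\phi+\frac12\Delta\tilde\phi+\frac12|\nabla\tilde\phi|^2 .$$
For $x\le y\le y_1$ and $r>0$,
$$\p_r(U-\tilde U)=(\theta a_0-a)r+\theta'^2r^3-\frac{|\theta'|r^2}{\sqrt2}+\frac1{2\sqrt2}\Big(\frac{a_0}{r^2}+3\theta\Big)\ge0,$$
since $-a\ge1$ where $\theta'\ne0$. The Feynman-Kac and Girsanov formulas give, for $z\ne0$,
$$(\psi e^{-\tilde\phi})(x,z)=\tilde\E_{x,z}\Big[\exp\Big\{-\int_x^{y_1}(U-\tilde U)(y,u(y))\,dy\Big\}\,(\psi e^{-\tilde\phi})(y_1,u(y_1))\Big],$$
where $\tilde\E$ refers to the diffusion with drift $\nabla\tilde\phi$. Its modulus is a one-dimensional diffusion which neither vanishes nor explodes, so it is monotone in its starting point. By (i), the terminal value is nonincreasing in $|u(y_1)|$. Hence $\psi e^{-\tilde\phi}(x,\cdot)$ is nonincreasing in $r$, which is (ii).

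(iii) By (ii) and comparison, $\E_{x,z}|u(y)|^n\le C_n(\ka(x)+r)^n$ for $y\ge x\ge-7$. Take $G=1$ and $\xi=(\ka(x)+r)^{-1}$ in \eqref{tent}, and differentiate twice in $\zeta$:
$$\nabla b(x,z)=\mathrm{Cov}_{x,z}\big(\nabla\Sigma(0)\big)-\frac1\xi-\E_{x,z}\int_x^{x+\xi}h^2\,\nabla^2U(y,u)\,dy .$$
On $[x,x+\xi]$ we have $|a|\le C_L\ka(x)^2$. The covariance is nonnegative, so the lower bound follows. At $z=0$, the moment bounds give $\E_{x,0}|\nabla\Sigma(0)|^2\le C_L\ka^4$. So $\nabla b\le m(x,0)\le C_L\ka^4$ by (i). Finally, $m\le\ka^2/r$ by (ii).
\end{proof}

\end{document}
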